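\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\U{\mathcal{U}}
\def\K{\mathcal{K}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Plancherel averages and a log-gas on the circle]{Multiplicative Averages of Plancherel Random Partitions: A Short Proof via a Log-Gas on the Circle}
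\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Cafasso, M.~Mucciconi, and G.~Ruzza used Riemann--Hilbert analysis to find the large-$t$ expansion, for $s/t<2$, of the average $Q(t,s)$ of $\prod_{i}(1+\e^{\eta(\lambda_i-i+\frac12-s)})^{-1}$ under the Poissonized Plancherel measure. We give a short proof of their theorem. Up to an explicit factor, $Q(t,s)$ is the grand canonical partition function of a log-gas on the circle. In one regime the gas is empty. In the other it occupies a single arc, and the theta function in the expansion is the sum over the number of particles. The proof also improves both error terms, shows that the coefficient of $\log t$ is $-1/12$, and gives a formula for the constant factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{Overview}

Give each integer partition $\lambda$ the Poissonized Plancherel weight $\e^{-t^2}t^{2|\lambda|}(\dim\lambda/|\lambda|!)^2$. For $\eta>0$, $t>0$, and $s\in\Z$, let
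\begin{equation}
Q(t,s)=\E\biggl[\,\prod_{i\ge1}\frac1{1+\e^{\eta(\lambda_i-i+\frac12-s)}}\biggr].
\end{equation}
This is the distribution function of the rightmost point of the positive-temperature discrete Bessel process \cite{Bor07,BB19}. It also encodes the height of the $q$-deformed polynuclear growth model.

S.~Das, Y.~Liao, and M.~Mucciconi \cite{DLM25} proved that $-t^{-2}\log Q(t,xt)$ converges. M.~Cafasso, M.~Mucciconi, and G.~Ruzza \cite{CMR26} computed the limit and expanded $Q(t,xt)$ up to a factor independent of $t$. Their proof solves a constrained equilibrium problem with two cuts, performs two nonlinear steepest descent analyses, and sums the resulting logarithmic derivatives using van der Corput estimates. We know of no other proof. The one given here needs none of these steps and uses no result of \cite{CMR26}.

\subsection{Results}

Fix $\eta>0$ and put
\[
q=\e^{-\eta},\qquad x_*=-\frac{2(1-q)}{\eta},\qquad
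\mathcal C_0=\frac{\prod_{m\ge1}(1-q^m)}{\sum_{m\in\Z}q^{m^2/2}}.
\]
Let $\vartheta(z|\tau)=\sum_{m\in\Z}\e^{2\pi\i mz+\i\pi m^2\tau}$ and $\vartheta_{11}(z|\tau)=\i\e^{\i\pi(z+\tau/4)}\vartheta(z+\frac{1+\tau}2|\tau)$. The following functions were introduced in \cite{CMR26}.

\begin{definition}[Half-period and rate function]\label{def}
For $K>\eta/2$, set
\[
\U(K)=2K\e^{\frac\eta2(\frac\eta{2K}-1)}\,\frac{\vartheta_{11}(\frac\eta{2K}|\frac{\i\pi}K)}{\vartheta_{11}'(0|\frac{\i\pi}K)}.
\]
For $x_*<x<2$, let $\K(x)$ be the solution $K>\eta/2$ of
\begin{equation}\label{eq:x}
K\U'(K)-\U(K)=\eta x/2,
\end{equation}
which exists and is unique by Lemma~\ref{lem:U}, and let $\mathcal L(x)=-\U'(\K(x))$. Finally,
\[
\mathcal F(x)=\frac{\eta x^2}2+1-q+
\begin{cases}0&\text{if }x\le x_*,\\ \eta\int_{x_*}^x\mathcal L(y)\,\d y&\text{if }x_*<x<2.\end{cases}
\]
\end{definition}

\begin{theorem}[Asymptotic expansion]\label{thm:main}
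Let $\delta>0$, and let $t\to+\infty$ with $xt\in\Z$.
\begin{enumerate}
\item Uniformly for $x\le x_*-\delta$,
\[
Q(t,xt)=\mathcal C_0\exp\bigl(-t^2\mathcal F(x)\bigr)\bigl(1+O(\e^{-\eta\delta t})\bigr).
\]
\item Uniformly for $x_*+\delta\le x\le2-\delta$,
\[
Q(t,xt)=\mathcal C(x)\,\vartheta\Bigl(t\mathcal L(x)\Big|\frac{\i\pi}{\K(x)}\Bigr)\exp\Bigl(-t^2\mathcal F(x)-\frac1{12}\log t\Bigr)\bigl(1+O(t^{-1})\bigr).
\]
Here
\[
\mathcal C(x)=\mathcal C_0\,\e^{\zeta'(-1)}\,|\mathcal L(x)|^{-1/12}\Bigl(\frac{\pi}{\K(x)\det(1-M_x)}\Bigr)^{1/2}>0,
\]
$\zeta$ is the Riemann zeta function, and $M_x$ is the trace class matrix defined in \eqref{eq:M}.
\end{enumerate}
\end{theorem}

This contains the main asymptotic theorem of \cite{CMR26}, in which the errors are $O(t^{-1})$ and $O(t^{-1/2})$ respectively and the constant factors are left undetermined.

\begin{remark}
In \cite{CMR26} the coefficient of $\log t$ is a constant $\mathcal A$, expressed as the mean of a periodic function. The expansion determines this coefficient, so $\mathcal A=-1/12$ for every $\eta$. The plot of $\mathcal A$ in \cite{CMR26} suggests a dependence on $\eta$, which Theorem~\ref{thm:main} excludes; we have not traced the origin of this discrepancy. The value $-1/12$ is the one predicted by the Tracy--Widom tail $F_{\mathrm{GUE}}(-r)\sim\mathrm{const}\cdot r^{-1/8}\e^{-r^3/12}$ \cite{DIK08} with $r=(2-x)t^{2/3}$.
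\end{remark}

\subsection{Methods}

In Section~\ref{sec:gas} we write $Q$ as a sum over $n$ of partition functions of $n$ particles on the circle. This joins two known facts. The first is the relation between $Q$ and the cylindric Plancherel measure \cite{Bor07,IMS24,DLM25}. The second is an integral formula for the latter, which is a limiting case of a formula of J.~He and M.~Wheeler \cite[Corollary~3.2]{HW23} and reduces to I.~Gessel's identity \cite{Ges90} at $q=0$. The case $x<x_*$ then follows from the positivity of the interaction.

For $x_*<x<2$ the gas has one cut and no saturated region. In Section~\ref{sec:eq} we write down its equilibrium measure and verify it by a residue computation. The ratio of theta functions we use already appears in the uniformization of \cite{CMR26}, and elliptic solutions of gases with this kind of interaction are familiar from \cite{KKN99}. The monotonicity behind Definition~\ref{def}, which occupies an appendix of \cite{CMR26}, reduces to the inequality $a_ja_k\le a_{j+k}$ for an explicit sequence.

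In Section~\ref{sec:Z} we compare the gas with the Gaussian Unitary Ensemble (GUE). We use M.~Shcherbina's change of variables \cite{Shc14}, a regularization of the energy in the spirit of \cite{MM14}, and K.~Johansson's loop equations \cite{Joh98}, written in the Chebyshev basis as in \cite{LLW19}. Expansions for general gases of this type were obtained by G.~Borot, A.~Guionnet, and K.~Kozlowski \cite{BGK15}; we prove directly what we need. In Section~\ref{sec:proof} we sum over $n$. That such a sum produces a theta function is an idea of G.~Bonnet, F.~David, and B.~Eynard \cite{BDE00}.

Apart from classical identities, we quote only the two correlation kernels stated in Section~\ref{sec:gas} and the facts about the GUE stated in Section~\ref{sec:cv}.

\section{Log-gas characterization of the multiplicative average}\label{sec:gas}

We identify $\T=\mathbb R/2\pi\Z$ with $(-\pi,\pi]$. For $\varepsilon>0$ let
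\begin{equation}\label{eq:G}
G_\varepsilon(\theta)=\frac12\log\frac{\cosh\varepsilon-\cos\theta}{1-\cos\theta}
=\frac\varepsilon2+\sum_{k\ge1}\frac{1-\e^{-k\varepsilon}}k\cos k\theta>0.
\end{equation}
The interaction and the external field of the gas are
\[
G=G_\eta,\qquad V_x(\theta)=2(1-q)\cos\theta+\eta x.
\]
Define $Z_0(x)=1$ and $Z_n(x)=\int_{\T^n}w_n\,\d\theta$, where
\[
w_n(\theta_1,\dots,\theta_n)=\frac1{n!\,(4\pi\sinh\frac\eta2)^n}\exp\Bigl(-\sum_{i\ne j}G(\theta_i-\theta_j)+t\sum_iV_x(\theta_i)\Bigr).
\]

\begin{proposition}\label{prop:gas}
If $xt\in\Z$, then
\[
Q(t,xt)=\mathcal C_0\exp\Bigl(-t^2\Bigl(\frac{\eta x^2}2+1-q\Bigr)\Bigr)\sum_{n\ge0}Z_n(x).
\]
\end{proposition}

To state the two results we use, let $\Z'=\Z+\frac12$, let $\mathrm J_k=\mathrm J_k(2t)$ be the Bessel functions, and set
\[
\gamma=(1-q)t,\qquad f_{\lambda/\mu}=\frac{\gamma^{|\lambda|-|\mu|}\dim(\lambda/\mu)}{(|\lambda|-|\mu|)!},
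\]
where $\dim(\lambda/\mu)$ counts standard skew tableaux.
\begin{itemize}
\item Under the Poissonized Plancherel measure, $\{\lambda_i-i+\frac12\}$ is determinantal with kernel $\sum_{\ell\in\Z',\,\ell>0}\mathrm J_{a+\ell}\mathrm J_{b+\ell}$ \cite{BOO00}.
\item Let $\lambda$ have the cylindric Plancherel law $\e^{-(1-q)t^2}\prod_{m\ge1}(1-q^m)\sum_\mu q^{|\mu|}f_{\lambda/\mu}^2$. Let $\mathsf k\in\Z$ be independent of $\lambda$, with $\P(\mathsf k=m)\propto q^{m^2/2}$. Then $\{\lambda_i-i+\frac12+\mathsf k\}$ is determinantal with kernel $\sum_{\ell\in\Z'}\mathrm J_{a+\ell}\mathrm J_{b+\ell}/(1+q^\ell)$; see \cite[Theorem~A and Example~3.4]{Bor07} or \cite[Theorem~3.1]{BB19}.
\end{itemize}

\begin{proof}
Let $s=xt$ and $B(a,\ell)=(1+q^\ell)^{-1/2}\mathrm J_{a+\ell+s}$ for $a,\ell\in\Z'$, $a>0$. This kernel is Hilbert--Schmidt. By the first result, $\det(1-B^*B)=Q(t,s)$. By the second, $\det(1-BB^*)=\P(\lambda_1+\mathsf k\le s)$ with $\lambda$ cylindric. The two determinants are equal, and the cylindric law is invariant under transposition. Writing $\ell(\lambda)$ for the length of $\lambda$, we get
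\[
Q(t,s)=\mathcal C_0\,\e^{-(1-q)t^2}\sum_{n\ge0}q^{(s-n)^2/2}\sum_{\ell(\lambda)\le n}\sum_\mu q^{|\mu|}f_{\lambda/\mu}^2.
\]
For $g\in U(n)$ with eigenvalues $z_j=\e^{\i\theta_j}$, Pieri's rule for Schur polynomials gives $\e^{\gamma\tr g}s_\mu(g)=\sum_{\ell(\lambda)\le n}f_{\lambda/\mu}s_\lambda(g)$. By orthonormality of characters, Cauchy's identity, and Weyl's integration formula, the inner double sum equals
\[
\int_{U(n)}|\e^{\gamma\tr g}|^2\sum_\mu q^{|\mu|}|s_\mu(g)|^2\,\d g
=\frac1{n!\,(1-q)^n}\int_{\T^n}\prod_{i\ne j}\frac{|1-z_i/z_j|}{|1-qz_i/z_j|}\prod_i\e^{2\gamma\cos\theta_i}\frac{\d\theta_i}{2\pi}.
\]
Each factor of the first product is $q^{-1/2}\e^{-G(\theta_i-\theta_j)}$. Hence the right-hand side is $q^{sn-n^2/2}Z_n(x)$, and the claim follows.
\end{proof}

For a signed measure $m$ we write $m(f)=\int f\,\d m$ and $\hat m_k=m(\e^{-\i k\theta})$. For a kernel $F$ we write $F[m]=\iint F\,\d m\,\d m$, a function of one variable being read as $F(\theta-\theta')$. For $0<\varepsilon<\eta$, the kernel $H_\varepsilon=G-G_\varepsilon$ is smooth, satisfies $0\le H_\varepsilon\le G$, and
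\begin{equation}\label{eq:H}
H_\varepsilon[m]=\frac{\eta-\varepsilon}2\,\hat m_0^2+\sum_{k\ge1}\frac{\e^{-k\varepsilon}-q^k}k\,|\hat m_k|^2.
\end{equation}
Letting $\varepsilon\downarrow0$, we see that
\begin{equation}\label{eq:pos}
G[m]>0\qquad\text{whenever }m\ne0\text{ and }G[|m|]<\infty.
\end{equation}

\section{Minimization of the energy}\label{sec:eq}

In this section $K>\eta/2$, and
\[
p=\e^{-2K}<q,\qquad\kappa=K-\frac\eta2,\qquad
a_k=\frac{\sinh(k\eta/2)}{\sinh kK}=\e^{-k\kappa}\,\frac{1-q^k}{1-p^k}.
\]

\subsection{The half-period}

Jacobi's imaginary transformation and the product formula for $\vartheta_{11}$ \cite[\S\S20.5, 20.7]{DLMF} give
\begin{equation}\label{eq:U}
\U(K)=(1-q)\prod_{m\ge1}\frac{(1-p^mq)(1-p^m/q)}{(1-p^m)^2}.
\end{equation}

\begin{lemma}\label{lem:U}
We have $\U'=2\,\U\sum_{k\ge1}a_k^2>0$ and $\U''<0$. Equation \eqref{eq:x} defines an analytic function $\K$ on $(x_*,2)$. The function $\nu(x):=\U'(\K(x))=-\mathcal L(x)$ satisfies $\nu'=\eta/(2\K)$ and $\nu(x_*+)=0$.
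\end{lemma}

\begin{proof}
By \eqref{eq:U}, $\log\U=\log(1-q)-\sum_k4\sinh^2(k\eta/2)/\bigl(k(\e^{2kK}-1)\bigr)$. Differentiating twice,
\[
\frac{\U'}{\U}=2\sum_ka_k^2,\qquad
\frac{\U''}{4\,\U}=\Bigl(\sum_ka_k^2\Bigr)^2-\sum_kk\coth(kK)\,a_k^2.
\]
The ratio $(1-q^k)/(1-p^k)$ is less than $1$. It increases with $k$, because $y/(\e^y-1)$ decreases and $\eta<2K$. Therefore $a_ja_k\le a_{j+k}$. It follows that $(\sum a_k^2)^2\le\sum(k-1)a_k^2$, so $\U''<0$.

The left-hand side of \eqref{eq:x} thus has derivative $K\U''<0$. As $K\to\infty$, we have $\U\to1-q$ and $K\U'\to0$. Near $K=\eta/2$, \eqref{eq:U} is $1-p/q$ times an analytic function with value $1$ at that point, so $\U\to0$ and $\U'\to2$. Hence $x$ decreases from $2$ to $x_*$ as $K$ increases. Finally, $\nu'=\U''\K'=\eta/(2\K)$.
\end{proof}

\subsection{Elliptic uniformization}

For real $u$, define $\Theta(u)=2\sum_{k\ge1}k^{-1}a_k\sin ku$. Expanding logarithms shows that, with $w=\e^{-\kappa}$,
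\begin{equation}\label{eq:E}
E(u):=\e^{\i\Theta(u)}=\prod_{m\ge0}\frac{(1-p^mw\e^{-\i u})(1-p^mqw\e^{\i u})}{(1-p^mw\e^{\i u})(1-p^mqw\e^{-\i u})}.
\end{equation}
So $E$ is meromorphic and $2\pi$-periodic. In the cylinder $\mathcal S=\{0<\Im u<2K\}/2\pi\Z$ it has one zero, $\i\kappa$, and one pole, $2\i K-\i\kappa$, both simple. Using $qw^2=p$ and \eqref{eq:U}, we read off from the product that
\begin{equation}\label{eq:Eprop}
E(u+2\i K)=E(u)/q,\qquad E(-u)=1/E(u),\qquad E'(\i\kappa)=\i/\U.
\end{equation}
In particular, $\Theta'=-\i E'/E$ is an even elliptic function of order two, with periods $2\pi$ and $2\i K$.

On the real line $\Theta'$ is real with mean zero, and $\Theta'(0)>0$. Its two zeros are therefore simple and equal to $\pm u_0$ for some $u_0\in(0,\pi)$. Thus $\Theta$ increases from $-\alpha$ to $\alpha:=\Theta(u_0)$ on $[-u_0,u_0]$ and decreases back on $[u_0,2\pi-u_0]$. Let $\Gamma=\{\e^{\i\phi}:|\phi|\le\alpha\}$.

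\begin{lemma}\label{lem:v}
We have $\alpha<\pi$. For $z\notin\Gamma\cup q^{-1}\Gamma$, the equation $E(v)=z$ has exactly one root $v(z)\in\mathcal S$, and it is simple. If $|\phi|<\alpha$, then $v(r\e^{\i\phi})$ has a real limit as $r\uparrow1$. If $\alpha<\phi<\pi$, then $\Im\Theta'(v(\e^{\i\phi}))<0$.
\end{lemma}

\begin{proof}
For $0<u<\pi$, \eqref{eq:E} expresses $\Theta(u)/2$ as the alternating sum of $\arg(1-r\e^{-\i u})$ over $r=w>qw>pw>pqw>\cdots$. These terms decrease and lie in $(0,\pi/2)$, so $\alpha<\pi$.

The two boundary circles of $\mathcal S$ are mapped into the arcs $\Gamma$ and $q^{-1}\Gamma$, so their images do not wind around $z$. By the argument principle, $E-z$ has as many zeros as poles in $\mathcal S$, namely one.

If $\phi=\Theta(u)$ with $|u|<u_0$, then $\Theta'(u)>0$. So $E$ maps an upper half-neighborhood of $u$ onto an inner half-neighborhood of $\e^{\i\phi}$, and $v(r\e^{\i\phi})\to u$.

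Suppose $\Theta'(v)$ is real for some $v\in\mathcal S$. Since $\Theta'$ is even of order two, $\bar v\equiv\pm v$ modulo periods. Then either $\Im v=K$, in which case $|E(v)|=q^{-1/2}$, or $\Re v\in\pi\Z$, in which case $E(v)$ is real. Hence $\Im\Theta'(v(\e^{\i\phi}))$ does not vanish on $(\alpha,\pi)$. As $\phi\downarrow\alpha$, we have $v-u_0\sim\i\sqrt{2(\phi-\alpha)/|\Theta''(u_0)|}$ and $\Theta'(v)\sim\Theta''(u_0)(v-u_0)$ with $\Theta''(u_0)<0$. So the sign is negative.
\end{proof}

\subsection{The equilibrium measure}

From now on $x\in(x_*,2)$ and $K=\K(x)$. Define
\[
\mu=\mu_x:=\text{the image under $\Theta$ of }\ \U\,\Theta'(u)^2\,\frac{\d u}{2\pi}\ \text{ on }\T.
\]
Its density at $\phi\in(-\alpha,\alpha)$ is $\frac{\U}{2\pi}\sum_{\Theta(u)=\phi}|\Theta'(u)|$, which is positive, even, and bounded. Its mass is $2\,\U\sum a_k^2=\nu(x)$.

\begin{proposition}\label{prop:eq}
The function $W=2G*\mu-V_x$ vanishes on $[-\alpha,\alpha]$ and is positive on the rest of $\T$. The energy $\I(x):=G[\mu_x]$ equals $\eta\int_{x_*}^x\nu(y)\,\d y$.
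\end{proposition}

\begin{proof}
Let $m$ be the image under $\Theta$ of $f(u)\,\d u/2\pi$, where $f=1$ or $f=\U\Theta'^2$. For $0<|z|<1$, the first identity in \eqref{eq:Eprop} gives
\[
D_m(z):=\sum_{k\ge1}(1-q^k)\hat m_kz^k
=\int_0^{2\pi}\Bigl(\frac{E}{E-z}-\frac{E}{E-qz}\Bigr)f\,\frac{\d u}{2\pi}
=\i\sum_{\mathcal S}\operatorname{res}\frac{Ef}{E-z}.
\]

First take $f=\U\Theta'^2=-\U E'^2/E^2$. By \eqref{eq:Eprop}, the derivative of $1/E$ at $2\i K-\i\kappa$ is $-\i q/\U$. The residues at $v(z)$, $\i\kappa$, and $2\i K-\i\kappa$ are therefore $-\i\U\Theta'(v(z))$, $\i/z$, and $\i qz+\mathrm{const}$. Thus
\[
D_\mu(z)=\U\Theta'(v(z))-z^{-1}-qz+\mathrm{const}.
\]
Since $\mu$ has a bounded density, \eqref{eq:G} shows that $G*\mu\in H^1(\T)$ and that its derivative is almost everywhere the radial limit of $-\Im D_\mu$. Hence
\[
W'(\phi)=-2\,\U\Im\Theta'(v(\e^{\i\phi}))+\mathrm{const}.
\]
The first term vanishes on $(-\alpha,\alpha)$ by Lemma~\ref{lem:v}, and $W$ is even, so the constant is zero. By the same lemma, $W$ is constant on $[-\alpha,\alpha]$ and strictly increasing on $[\alpha,\pi]$.

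To find the constant value, take $f=1$ and call the resulting probability measure $\omega$. The only pole is $v(z)$, so $D_\omega(z)=\i zv'(z)$. Since $v(0)=\i\kappa$,
\[
\sum_{k\ge1}\frac{1-q^k}k\,\hat\omega_kz^k=\kappa+\i v(z).
\]
The coefficient of $z$ gives $(1-q)\,\omega(\cos)=\i/E'(\i\kappa)=\U$. Radial limits of the real part give $G*\omega=\eta/2+\kappa=K$ almost everywhere on $[-\alpha,\alpha]$. Therefore
\[
\omega(W)=2\mu(G*\omega)-\omega(V_x)=2K\U'-2\,\U-\eta x=0
\]
by \eqref{eq:x}. This proves the first assertion.

It follows that $2\I(x)=\mu_x(V_x)$, which tends to $0$ as $x\downarrow x_*$. For any $x'\in(x_*,2)$, \eqref{eq:pos} and $2G*\mu_{x'}\ge V_{x'}$ give
\[
0\le G[\mu_x-\mu_{x'}]\le\I(x)+\I(x')-\mu_x(V_{x'})=\I(x')-\I(x)-\eta(x'-x)\nu(x).
\]
Exchanging $x$ and $x'$ and using the continuity of $\nu$, we obtain $\I'=\eta\nu$.
\end{proof}

\subsection{Transport from the semicircle law}

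Let $\d\sigma=\frac1{2\pi}\sqrt{4-y^2}\,\d y$, and let $T:[-2,2]\to[-\alpha,\alpha]$ be the increasing map with $T_*\sigma=\mu/\nu$. Let $e_k$, $k\ge1$, be the polynomials with $e_k(2\cos\phi)=2k^{-1/2}\cos k\phi$. Define the kernel $L$ and the real symmetric matrix $M=M_x$ by the Chebyshev expansion
\begin{equation}\label{eq:M}
L(y,y'):=-G\bigl(T(y)-T(y')\bigr)-\log|y-y'|=l(y)+l(y')+\frac12\sum_{j,k\ge1}M_{jk}\,e_j(y)e_k(y').
\end{equation}

\begin{lemma}\label{lem:T}
The functions $T$ and $L$ are analytic, jointly with $x$, in neighborhoods of $[-2,2]$ and $[-2,2]^2$, and $T'>0$. For each compact interval $\J\subset(x_*,2)$ there are $R>1$ and $C,c>0$ such that, for $x\in\J$,
\begin{equation}\label{eq:decay}
|M_{jk}|+|\partial_xM_{jk}|\le CR^{-6(j+k)},\qquad M\le1-c\ \text{ on }\ell^2.
\end{equation}
\end{lemma}

\begin{proof}
The map $T$ is odd and is defined by $\mu([T(y),\alpha])=\nu\sigma([y,2])$. Only the endpoint needs comment. Near $u_0$, the function $\varpi=\operatorname{sgn}(u-u_0)\sqrt{\alpha-\Theta(u)}$ is an analytic coordinate, in which $\Theta'^2\d u$ is $\varpi^2\d\varpi$ times a positive analytic function. Integrating over $\varpi^2\le\alpha-\phi$ shows that $\mu([\phi,\alpha])^{2/3}$ is analytic at $\phi=\alpha$, jointly with $x$, and has a simple zero there. The same is true of $\sigma([y,2])^{2/3}$ at $y=2$. The claims about $T$ follow from the inverse function theorem.

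Since $G(\theta)+\log|\theta|$ is analytic on $(-2\pi,2\pi)$ and $\alpha<\pi$, the kernel $L$ is analytic. Its Chebyshev coefficients and their $x$-derivatives therefore decay exponentially.

Suppose that $MX=\lambda X$ with $\lambda\ge1$ and $0\ne X\in\ell^2$. Then $X$ decays exponentially. So there is a signed measure $m$ of mass zero, with bounded density relative to the arcsine law on $[-2,2]$, such that $m(e_k)=X_k$. The classical expansion $-\log|y-y'|=\frac12\sum_ke_k(y)e_k(y')$ gives $G[T_*m]=\frac12\langle X,(1-M)X\rangle\le0$, contradicting \eqref{eq:pos}. Thus all eigenvalues of $M$ are less than $1$, uniformly on $\J$ by continuity.
\end{proof}

\section{Asymptotic analysis of the gas (case $x_*<x<2$)}\label{sec:Z}

Fix a compact interval $\J\subset(x_*,2)$. In this section $t$ is large, and all constants are uniform in $x\in\J$ and in the indices $j,k$. Except in Lemma~\ref{lem:bound}, we assume that $n=t\nu(x)$ is an integer.

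\begin{proposition}\label{prop:Z}
We have $Z_n(x)=\e^{\zeta'(-1)}\,n^{-1/12}\det(1-M_x)^{-1/2}\,\e^{t^2\I(x)}\bigl(1+O(t^{-1})\bigr)$.
\end{proposition}

\subsection{Change of variables}\label{sec:cv}

Choose $I=[-b,b]$ with $b>2$ so close to $2$ that $T$ is an analytic diffeomorphism of $I$ into $(-\pi,\pi)$, that \eqref{eq:M} holds on $I^2$, and that $\|e_k\|_{C^2(I)}\le CR^k$. Fix $b'\in(2,b)$.

The GUE eigenvalues $y_1,\dots,y_n$ have density proportional to $\prod_{i<j}(y_i-y_j)^2\e^{-n\sum y_i^2/2}$. We use the following facts, the first three of which are in \cite[Sections~2.3, 2.5, 2.6]{AGZ10}.
\begin{itemize}
\item The integral of this function over $\mathbb R^n$ is $(2\pi)^{n/2}n^{-n^2/2}\prod_{j=1}^nj!$.
\item The event $\mathcal B=\{\max|y_i|>b'\}$ has probability at most $C\e^{-cn}$.
\item For Lipschitz $f$, the sum $\sum f(y_i)$ deviates from its mean by more than $r$ with probability at most $2\exp(-cr^2/\|f'\|_\infty^2)$.
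\item The mean empirical distribution function is uniformly within $C/n$ of that of $\sigma$ \cite{GT05}.
\end{itemize}
Let $\P_0$ be the GUE law conditioned on $I^n$, and put
\[
\Xi=\sum_i\delta_{y_i}-n\sigma,\qquad X_k=\Xi(e_k),\qquad Y=L[\Xi]=\tfrac12\langle X,MX\rangle.
\]
Extending $e_k$ by constants outside $I$, we obtain from the last three facts
\begin{equation}\label{eq:P0}
\P_0(\mathcal B)\le C\e^{-cn},\qquad\|X_k\|_{L^4(\P_0)}\le CR^k.
\end{equation}
For $0\le\tau\le1$, let $z(\tau)=\E_0\e^{\tau Y}$ and $\d\P_\tau=\e^{\tau Y}\d\P_0/z(\tau)$. By \eqref{eq:decay}, \eqref{eq:P0}, and Jensen's inequality,
\begin{equation}\label{eq:zlow}
z(\tau)\ge\e^{\tau\E_0Y}\ge c.
\end{equation}

\begin{lemma}\label{lem:cv}
The substitution $\theta_i=T(y_i)$ turns the restriction of $w_n\,\d\theta$ to $T(I)^n$ into a multiple of $\P_1$, and
\[
\int_{T(I)^n}w_n\,\d\theta=\e^{\zeta'(-1)}\,n^{-1/12}\,\e^{t^2\I}\,z(1)\bigl(1+O(t^{-1})\bigr).
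\]
\end{lemma}

\begin{proof}
On the diagonal, $\e^{L(y,y)}=T'(y)/(2\sinh\frac\eta2)$, which accounts for the Jacobian. So
\[
w_n\,\d\theta=\frac{\prod_{i<j}(y_i-y_j)^2}{n!\,(2\pi)^n}\exp\Bigl(\sum_{i,j}L(y_i,y_j)+t\sum_iV_x(T(y_i))\Bigr)\d y.
\]
On $[-2,2]$ we have $\int\log|y-y'|\,\d\sigma(y')=y^2/4-1/2$. With Proposition~\ref{prop:eq}, this gives
\[
2\int L(y,y')\,\d\sigma(y')=-\frac{V_x(T(y))}\nu-\frac{y^2}2+1,\qquad L[\sigma]=\frac14-\frac{\I}{\nu^2}.
\]
The first identity extends to $I$ by analyticity. Substituting $\sum\delta_{y_i}=n\sigma+\Xi$, we find that the exponent equals $Y-\frac n2\sum y_i^2+\frac34n^2+t^2\I$. The integral is therefore $\e^{t^2\I}z(1)(1+O(\e^{-cn}))$ times
\[
\e^{3n^2/4}(2\pi)^{-n/2}n^{-n^2/2}\prod_{j<n}j!=\e^{\zeta'(-1)}n^{-1/12}\bigl(1+O(n^{-1})\bigr),
\]
by the asymptotics of the Barnes $G$-function \cite[\S5.17]{DLMF}.
\end{proof}

\subsection{A priori estimates}

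Let $\xi=\sum_i\delta_{\theta_i}-t\mu$ and $H=H_{1/t}$. Since $\mu$ has a bounded density and $\int_\T G_\varepsilon=\pi\varepsilon$,
\begin{equation}\label{eq:reg}
2H_\varepsilon*\mu\ge V_x+W-C\varepsilon.
\end{equation}

\begin{lemma}\label{lem:bound}
For every $n\ge0$,
\[
w_n\le\frac{(Ct)^n}{n!}\,\e^{t^2\I-H[\xi]},\qquad Z_n(x)\le\exp\bigl(t^2\I+Ct-c(n-t\nu)^2\bigr).
\]
\end{lemma}

\begin{proof}
Since $G\ge H$, $W\ge0$, and $H[\mu]\le\I$, \eqref{eq:reg} gives
\begin{align*}
\sum_{i\ne j}G(\theta_i-\theta_j)+nH(0)&\ge H[\xi]+2t\sum_i(H*\mu)(\theta_i)-t^2H[\mu]\\
&\ge H[\xi]+t\sum_iV_x(\theta_i)-Cn-t^2\I.
\end{align*}
As $\e^{H(0)}=\sinh\frac\eta2/\sinh\frac1{2t}\le Ct$, the first bound follows. For the second, use $(Ct)^n/n!\le\e^{Ct}$ and \eqref{eq:H} with $\hat\xi_0=n-t\nu$.
\end{proof}

We return to $n=t\nu$. Let $\P$ be the law on $\T^n$ with density $w_n/Z_n$.

\begin{lemma}\label{lem:apriori}
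We have $\P(\max|\theta_i|>T(b'))\le C\e^{-cn}$. Moreover,
\begin{equation}\label{eq:P1}
\P_1(\mathcal B)\le C\e^{-cn},\qquad\|X_k\|_{L^8(\P_1)}\le C\sqrt n\,R^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|\xi\|^2=\sum_{k\in\Z}|\hat\xi_k|^2/(1+k^2)$, so that $|\xi(f)|\le C\|f\|_{H^1}\|\xi\|$. Using \eqref{eq:H} for $|k|\le t$ and $|\hat\xi_k|\le2n$ for $|k|>t$, we get $\|\xi\|^2\le C(H[\xi]+t)$. Lemma~\ref{lem:cv} and \eqref{eq:zlow} give $Z_n\ge\e^{t^2\I-t}$. Lemma~\ref{lem:bound} then yields
\begin{equation}\label{eq:conc}
\E\,\e^{c\|\xi\|^2}\le\e^{Ct}.
\end{equation}

Let $\xi'=\xi-\delta_{\theta_1}$. By \eqref{eq:conc}, $\|\xi'\|\le t^{3/4}$ outside an event of probability at most $\e^{-t}$. Fix $\theta_2,\dots,\theta_n$ satisfying this bound. The conditional density of $\theta_1$ is proportional to $\e^{-h}$, where $h(\phi)=2\sum_{j\ge2}G(\phi-\theta_j)-tV_x(\phi)$. For fixed small $\varepsilon$, the inequalities $G\ge H_\varepsilon$ and \eqref{eq:reg} give
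\[
h\ge t(W-C\varepsilon)-C_\varepsilon t^{3/4}.
\]
On the other hand, $\mu(h)=t\mu(W)+2\xi'(G*\mu)\le Ct^{3/4}$. Since $\mu$ has a bounded density, Jensen's inequality gives $\int\e^{-h}\,\d\phi\ge c\,\mu(\e^{-h})\ge\e^{-Ct^{3/4}}$. On $\{|\phi|\ge T(b')\}$, the function $W$ is positive and jointly continuous in $(\phi,x)$, hence bounded below by a positive constant. Choosing $\varepsilon$ small and summing over the $n$ particles proves the first claim.

By Lemma~\ref{lem:cv}, $\P_1$ is the image under $T^{-1}$ of $\P$ conditioned on $T(I)^n$, an event of probability at least $1/2$. This gives the bound on $\P_1(\mathcal B)$. On that event, $X_k=\xi(f_k)$, where $f_k$ is an extension of $e_k\circ T^{-1}$ to $\T$ with $\|f_k\|_{H^1}\le CR^k$. Finally, \eqref{eq:conc} implies $\E\|\xi\|^8\le Ct^4$.
\end{proof}

\subsection{Loop equations}

Let $S_a(2\cos\phi)=\sin((a+1)\phi)/\sin\phi$ be the Chebyshev polynomials orthonormal for $\sigma$, with $S_{-1}=0$. They satisfy
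\begin{gather*}
yS_{k-1}=S_k+S_{k-2},\qquad\sqrt k\,e_k=S_k-S_{k-2},\qquad e_k'=\sqrt k\,S_{k-1},\\
S_{j-1}S_{k-1}=\sum_{i=1}^{\min(j,k)}S_{j+k-2i},\qquad
\frac{S_{k-1}(y)-S_{k-1}(y')}{y-y'}=\sum_{a+a'=k-2}S_a(y)S_{a'}(y').
\end{gather*}
Put $\Xi_a=\Xi(S_a)$ and $A=(1-\tau M)X$, and define the remainders
\[
r_{jk}=\sqrt{j/k}\sum_{i=1}^{\min(j,k)}\Xi_{j+k-2i},\qquad
r_k=\frac1{\sqrt k}\sum_{a+a'=k-2}\Xi_a\Xi_{a'}+\tau\sum_j(MX)_j\,r_{jk}.
\]
Below, $\|\cdot\|_p$ is the norm of $L^p(\P_\tau)$, with $p\ge1$ now an exponent, and $\partial_j=\partial/\partial X_j$.

\begin{lemma}\label{lem:loop}
Assume that $\P_\tau(\mathcal B)\le C\e^{-cn}$. For $\Phi=A_k^3$, and for $\Phi$ equal to any one of the $X_j$,
\begin{equation}\label{eq:loop}
\E_\tau[A_k\Phi-\partial_k\Phi]=\frac1n\E_\tau\Bigl[r_k\Phi+\sum_jr_{jk}\,\partial_j\Phi\Bigr]+O\bigl(\e^{-c'n}R^k\|\Phi\|_{C^1(I^n)}\bigr).
\end{equation}
If $\varrho\in\{R,R^2\}$ and $\|X_k\|_{2p}\le m\varrho^k$ for all $k$, then
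\begin{equation}\label{eq:rem}
\|r_{jk}\|_{2p}\le Cm\varrho^{2(j+k)},\qquad\|r_k\|_p\le Cm^2\varrho^{2k}.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C^1(I)$, let $\mathcal D=\sum_i\psi(y_i)\,\partial/\partial y_i$. If $\psi(\pm b)=0$, integration by parts shows that
\begin{equation}\label{eq:ibp}
\Phi\cdot\Bigl(\sum_{i,j}\frac{\psi(y_i)-\psi(y_j)}{y_i-y_j}-n\sum_iy_i\psi(y_i)+\tau\mathcal DY\Bigr)+\mathcal D\Phi
\end{equation}
has mean zero under $\P_\tau$. The diagonal terms of the double sum are $\psi'(y_i)$.

Now take $\psi=e_k'/k=S_{k-1}/\sqrt k$. Multiplying $\psi$ by a smooth cutoff equal to $1$ on $[-b',b']$ and to $0$ at $\pm b$ changes \eqref{eq:ibp} only on $\mathcal B$, and by at most $Cn^2R^k\|\Phi\|_{C^1}$. So the mean of \eqref{eq:ibp} is $O(n^2\e^{-cn}R^k\|\Phi\|_{C^1})$.

Use the Chebyshev identities together with $\sum_iS_a(y_i)=n\delta_{a0}+\Xi_a$ and $\Xi_0=0$. The first two terms in the parentheses add up to $-nX_k+k^{-1/2}\sum_{a+a'=k-2}\Xi_a\Xi_{a'}$, and $\mathcal DX_j=n\delta_{jk}+r_{jk}$. Hence \eqref{eq:ibp} equals
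\[
\Phi\cdot(-nA_k+r_k)+n\,\partial_k\Phi+\sum_jr_{jk}\,\partial_j\Phi,
\]
which proves \eqref{eq:loop}. All series converge absolutely by \eqref{eq:decay}.

For \eqref{eq:rem}, note that $|\Xi_a|\le\sum_{k\le a}\sqrt k\,|X_k|$, so $\|\Xi_a\|_{2p}\le Cm\sqrt a\,\varrho^a$. Also $\|(MX)_j\|_{2p}\le CmR^{-6j}$. Apply H\"older's inequality and absorb powers of $j$ and $k$ into $\varrho^j$ and $\varrho^k$. The sum over $j$ converges because $\varrho^2<R^6$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Z}}

Let $M^\tau=M(1-\tau M)^{-1}=M+\tau M(1-\tau M)^{-1}M$. By \eqref{eq:decay},
\begin{equation}\label{eq:Mtau}
|M^\tau_{jk}|\le CR^{-6(j+k)},\qquad MX=M^\tau A,\qquad X=A+\tau M^\tau A.
\end{equation}

\emph{Step 1: moments at $\tau=1$.} By \eqref{eq:P1}, Lemma~\ref{lem:loop} applies with $p=4$, $\varrho=R$, and $m=C\sqrt n$. Take $\Phi=A_k^3$. Then $\partial_j\Phi=3A_k^2(\delta_{jk}-M_{jk})$ and $\|\Phi\|_{C^1}\le Cn^3R^{3k}$. H\"older's inequality in \eqref{eq:loop} gives
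\[
\|A_k\|_4^4\le C\bigl(R^{2k}\|A_k\|_4^3+R^{4k}\|A_k\|_4^2+R^{4k}\bigr).
\]
Thus $\|A_k\|_4\le CR^{2k}$, and $\|X_k\|_{L^4(\P_1)}\le CR^{2k}$ by \eqref{eq:Mtau}.

\emph{Step 2: moments for all $\tau$.} Step 1 gives $\E_1|Y|\le C$, so $1/z(1)=\E_1\e^{-Y}\ge c$ by Jensen's inequality. Since $\e^{\tau Y}\le1+\e^Y$, this and \eqref{eq:zlow} imply $\P_\tau\le C(\P_0+\P_1)$. With \eqref{eq:P0} and \eqref{eq:P1} we conclude that, uniformly in $\tau$,
\[
\P_\tau(\mathcal B)\le C\e^{-cn},\qquad\|X_k\|_{L^4(\P_\tau)}\le CR^{2k}.
\]

\emph{Step 3: the determinant.} Lemma~\ref{lem:loop} now applies to every $\tau$, with $p=2$, $\varrho=R^2$, and $m=C$. Taking $\Phi=X_j$ gives $\E_\tau[X_jA_k]=\delta_{jk}+O(R^{4(j+k)}/n)$. By \eqref{eq:Mtau},
\[
\frac{\d}{\d\tau}\log z(\tau)=\E_\tau Y=\frac12\sum_{j,k}M^\tau_{jk}\,\E_\tau[X_jA_k]=\frac12\tr M(1-\tau M)^{-1}+O(n^{-1}).
\]
Integrating over $[0,1]$, we get $z(1)=\det(1-M)^{-1/2}(1+O(n^{-1}))$. By Lemma~\ref{lem:apriori}, the integral in Lemma~\ref{lem:cv} is $Z_n(1+O(\e^{-cn}))$. This proves the proposition. \qed

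\section{Asymptotics for the multiplicative average}\label{sec:proof}

We now deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:gas}.

\subsection{Proof for $x<x_*$}

We have $G\ge0$ and $V_x\le\eta(x-x_*)\le-\eta\delta$. Hence
\[
1\le\sum_{n\ge0}Z_n(x)\le\exp\Bigl(\frac{\e^{-\eta\delta t}}{2\sinh(\eta/2)}\Bigr),
\]
which is part (1). \qed

\subsection{Proof for $x_*<x<2$}

Let $x\in[x_*+\delta,2-\delta]$ and take $\J=[x_*+\delta/2,2-\delta/2]$. Put $K=\K(x)$ and $d=n-t\nu(x)$. By Lemma~\ref{lem:bound}, the terms with $|d|>t^{2/3}$ contribute $O(\e^{t^2\I(x)-t})$ to $\sum_nZ_n(x)$.

For $|d|\le t^{2/3}$, define $x_n\in\J$ by $t\nu(x_n)=n$. By Lemma~\ref{lem:U} and Proposition~\ref{prop:eq},
\[
x_n-x=\frac{2Kd}{\eta t}+O\Bigl(\frac{d^2}{t^2}\Bigr),\qquad\I'(x_n)=\frac{\eta n}t,\qquad\I''(x)=\frac{\eta^2}{2K}.
\]
Taylor's formula then gives
\[
t^2\I(x_n)+\eta tn(x-x_n)=t^2\I(x)-Kd^2+O(|d|^3/t).
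\]
From the definition of $w_n$ we have $Z_n(x)=\e^{\eta tn(x-x_n)}Z_n(x_n)$, and Proposition~\ref{prop:Z} applies to $Z_n(x_n)$. By \eqref{eq:decay}, the function $\Lambda(x)=\e^{\zeta'(-1)}\nu(x)^{-1/12}\det(1-M_x)^{-1/2}$ is positive and Lipschitz on $\J$. Since $|d|^3/t=o(d^2)$, we obtain
\[
Z_n(x)=\Lambda(x)\,t^{-1/12}\e^{t^2\I(x)}\Bigl(\e^{-Kd^2}+O\bigl(t^{-1}(1+|d|^3)\e^{-Kd^2/2}\bigr)\Bigr).
\]
The error terms sum to $O(t^{-1})$, and extending the sum of the main terms to all $n\in\Z$ costs less than that. By Poisson summation and $\nu=-\mathcal L$,
\[
\sum_{n\in\Z}\e^{-K(n-t\nu(x))^2}=\sqrt{\frac\pi K}\;\vartheta\Bigl(t\mathcal L(x)\Big|\frac{\i\pi}K\Bigr).
\]
This sum is at least $\e^{-K/4}$, so the additive error is also a relative error $O(t^{-1})$. Finally, $\mathcal F(x)=\eta x^2/2+1-q-\I(x)$ by Proposition~\ref{prop:eq}. Substituting into Proposition~\ref{prop:gas} proves part (2). \qed

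\end{document}
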